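\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Kinf}{K_\infty}
\newcommand{\Linf}{L_\infty}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\len}{len}
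\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{lthm}{Theorem}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{assumption}[Th]{Assumption}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Defi}[Th]{Definition}

\begin{document}

\title{Kida's Formula at Infinitely Decomposed Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the Iwasawa invariants of the Selmer group of an ordinary elliptic curve change in a $p$-extension of a $\Z_p$-extension, when the ramified primes may split completely in the tower.
We prove a Kida formula with no finite decomposition hypothesis.
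The completely split primes contribute local terms to $\mu$ and the order of a global determinant to $\lambda$, provided that this determinant is non-zero.
For ring class $p$-extensions of the anticyclotomic tower, and curves over $\Q$ with surjective mod $p$ representation, we show that only root numbers can make it vanish.
This gives an exact Riemann--Hurwitz formula for $\mu$.
Finally, we show that the new term in $\lambda$ is unbounded on extensions with the same ramification data.
\end{abstract}

\maketitle

\section{Introduction}

In a branched covering of compact Riemann surfaces, the genus upstairs is determined by the genus downstairs, the degree and the ramification indices.
Y.~Kida \cite{Kid80} found that cyclotomic $\lambda$-invariants of CM fields obey a rule of the same shape in $p$-extensions.
Y.~Hachimori--K.~Matsuno \cite{HM99} established such a rule for Selmer groups of elliptic curves, and D.~Kundu--A.~Ray carried it over to other $\Z_p$-extensions.

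To state their result, let $p\geq5$ and let $\Kinf/K$ be a $\Z_p$-extension of a number field in which all primes above $p$ ramify.
Let $E_{/K}$ have good ordinary reduction above $p$.
Let $L/K$ be a finite Galois $p$-extension disjoint from $\Kinf$, with group $G$, and put $\Linf=L\Kinf$.
We say that a prime not above $p$ is of \emph{type 1} if $E$ has split multiplicative reduction there, and of \emph{type 2} if $E$ has good reduction and a local point of order $p$.
Let $\cP_i$ be the set of primes of $\Linf$ of type $i$ which are ramified over $\Kinf$ and lie above a prime of $K$ that is finitely decomposed in $\Kinf$.
Writing $e$ for ramification indices, set
\[
\lambda^{\mathrm{Kida}}=[L:K]\,\lambda(E/\Kinf)+\sum_{w'\in\cP_1}(e_{w'}-1)+\sum_{w'\in\cP_2}2(e_{w'}-1).
\]

\begin{lthm}[{\cite[Theorem~4.3]{KR21}}]\label{thm:KR}
Suppose that $\Sel(E/\Kinf)$ is $\Lambda$-cotorsion with $\mu=0$, and that
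\begin{enumerate}
\item[(a)] all primes of $\Linf$ of type 1, and all ramified primes of type 2, lie above primes that are finitely decomposed in $\Kinf$,
\item[(b)] $E$ has no complex multiplication, or $E(L)[p]=0$.
\end{enumerate}
Then $\Sel(E/\Linf)$ is cotorsion, $\mu(E/\Linf)=0$ and $\lambda(E/\Linf)=\lambda^{\mathrm{Kida}}$.
\end{lthm}

Hypothesis (a) excludes the main new feature of non-cyclotomic towers.
In the anticyclotomic $\Z_p$-extension of an imaginary quadratic field, every inert prime other than $p$ splits completely, and K.~Iwasawa \cite{Iwa73} used ramification at such primes to produce class groups with $\mu>0$.
The Kida formulae of R.~Pollack--T.~Weston \cite{PW06} and M.~F.~Lim \cite{Lim21} concern the cyclotomic tower.
That of T.~Kataoka \cite{Kat24} allows other towers, but requires every finite prime to be finitely decomposed.
The closest result without (a) is due to K.-S.~Tan, F.~Trihan and K.-W.~Tsoi \cite[Theorem~C]{TTT23}.
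For $[L:K]=p$ and $\Sel(E/\Linf)$ cotorsion, it gives the lower bound
\begin{equation}\label{eq:TTT}
\mu(E/\Linf)\geq\sum_{v}\dim_{\F_p}H^1(L_w/K_v,E(L_w)),
\end{equation}
where $v$ runs over the primes that split completely in $\Kinf$.
When the right hand side is positive, it gives no upper bound for $\mu$ and no information on $\lambda$.

In the first part of this article we remove (a) and (b).
To a suitable lattice $M$ in the regular representation of $G$, we attach local terms $m_v(M)$ and a determinant $\Delta_M\in\F_p((T))$.
For abelian $G$, one takes $M$ to be the direct sum of the characters.
The determinant is built from the cohomology of $E[p]$ over the base $\Kinf$, and it sees $L$ only through local conditions.

\begin{lthm}[Theorem~\ref{main}]\label{thm:A}
Suppose that $\Sel(E/\Kinf)$ is $\Lambda$-cotorsion with $\mu=0$.
If $\Delta_M\neq0$, then $\Sel(E/\Linf)$ is cotorsion and
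\[
\mu(E/\Linf)=\sum_v m_v(M),\qquad \lambda(E/\Linf)=\lambda^{\mathrm{Kida}}+\ord_T\Delta_M .
\]
If $\Delta_M=0$, then either $\Sel(E/\Linf)$ is not cotorsion or $\mu(E/\Linf)>\sum_v m_v(M)$.
\end{lthm}

Under (a) we have $m_v(M)=0$ and $\Delta_M=1$, which recovers Theorem~\ref{thm:KR}.
In degree $p$, the theorem says that \eqref{eq:TTT} is an equality exactly when $\Delta_M\neq0$.

Our main result decides when $\Delta_M$ vanishes for ring class extensions of the anticyclotomic tower.
Let $\cQ_i$ be the set of primes of $L$ of type $i$ which are ramified over $K$ and split completely in $\Linf$.
Write $w(\chi)$ for the sign in the functional equation of $L(E/K,\chi,s)$.

\begin{lthm}[Theorem~\ref{ringclass}]\label{thm:B}
Let $E_{/\Q}$ have good ordinary reduction at $p\geq5$ and surjective mod $p$ representation.
Let $K$ be any imaginary quadratic field and $\Kinf$ its anticyclotomic $\Z_p$-extension.
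Let $L/K$ be any finite $p$-extension which lies in a ring class field and is disjoint from $\Kinf$.
Then the $\Lambda$-corank of $\Sel(E/\Linf)$ is the number of characters $\chi$ of $G$ with $w(\chi)=-1$.
If there are none, then $\Delta_M\neq0$ for $M$ the direct sum of the characters, and
\[
\mu(E/\Linf)=\sum_{w\in\cQ_1}\ord_p(e_w)+\sum_{w\in\cQ_2}2\ord_p(e_w).
\]
\end{lthm}

Thus the completely split primes enter $\mu$ just as the finitely decomposed primes enter $\lambda$, with $\ord_p(e)$ in place of $e-1$.
Nothing is assumed about the conductors of $E$ and $L$, or about $\mu(E/\Kinf)$.
The key step is that, for either sign, the Selmer group of every twist $E[p^\infty]\otimes\chi$ has $\mu=0$.
For $\chi=1$ and sign $+1$, this was proved by Pollack--Weston \cite{PW11} under ramification hypotheses.
The general case does not follow from the congruence $\chi\equiv1$, because twisting changes the residual local conditions at infinitely many primes of $\Kinf$.

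We follow the level raising method of M.~Bertolini--H.~Darmon \cite{BD05}, at arbitrary level as in J.~Nekov\'a\v{r} \cite{Nek12}, together with the equidistribution method of V.~Vatsal and C.~Cornut \cite{Vat03,CV05} (see also \cite{CH18}).
We apply these methods to a $\chi$-eigenvector for the torus which is non-zero modulo the maximal ideal, instead of a newvector.
Congruences modulo a high power of $p$ then control the local conditions; N.~Sweeting \cite{Swe20} used such congruences to avoid ramification hypotheses.
Main conjectures twisted by certain ring class characters are treated by F.~Castella--T.~Sano in \cite[Appendix~A]{CS26}.

In the last part of the article we show that the ramification data do not determine $\lambda$, so the term $\ord_T\Delta_M$ cannot be avoided.

\begin{lthm}[Theorem~\ref{values}]\label{thm:C}
Let $E$, $p$ and $K$ be as in Theorem~\ref{thm:B}, with $w(1)=1$.
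For every $j\geq0$ there are infinitely many ring class extensions $L/K$ of degree $p$, ramified at exactly two primes, both inert over $\Q$ and of type 2, such that
\[
\mu(E/\Linf)=4,\qquad\lambda(E/\Linf)=p\,\lambda(E/\Kinf)+4(p-1)j .
\]
\end{lthm}

Two questions are left open.
Outside the setting of Theorem~\ref{thm:B} we do not decide in general when $\Delta_M$ vanishes, and for non-abelian $G$ we do not claim that some lattice has $\Delta_M\ne0$.
When $\Sel(E/\Linf)$ has positive corank, we compute $\mu$ for each twist, but not for $\Sel(E/\Linf)$ itself.

\section{Basic Notions}

We keep the notation $p\geq 5$, $K$, $\Kinf$, $L$, $G$ of the introduction, and put $n=\#G$.
The condition $L\cap\Kinf=K$ is harmless, since $K$ may be replaced by $L\cap\Kinf$.
The following is assumed throughout.

\begin{assumption}
Every prime of $K$ above $p$ ramifies in $\Kinf$, and $E$ has good ordinary reduction at these primes.
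\end{assumption}

Let $K_m$ be the layers of $\Kinf$, let $\gamma$ be a topological generator of $\Gamma=\Gal(\Kinf/K)$, and put $T=\gamma-1$, $\Lambda=\Z_p[[T]]$ and $\Omega=\F_p[[T]]$.
We write $\vee$ for Pontryagin duals and $\Ta$ for $p$-adic Tate modules.

Let $\cO$ be the ring of integers of a finite totally ramified extension of $\Q_p$, with uniformizer $\pi$.
The length $\len$ of a finite $\cO$-module and the $\mu$-invariant of an $\cO[[T]]$-module are normalized by $\len(\cO/p)=\mu(\cO[[T]]/p)=1$, and $\lambda$ is counted over $\cO$.
These numbers do not change when $\cO$ is enlarged.
The $\mu$-invariant of a module of positive rank is that of its torsion submodule.
The invariants of a discrete module are those of its dual.

Fix a finite set $S$ of finite primes of $K$ containing the primes above $p$, the bad primes of $E$ and the primes ramified in $L$.
Let $K_S$ be the maximal extension of $K$ unramified outside $S$ and infinity.
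Write
\[
S=S_p\sqcup S_f\sqcup S_c,
\]
where $S_p$ consists of the primes above $p$, $S_f$ of the other finitely decomposed primes, and $S_c$ of the primes that split completely in $\Kinf$.
For a discrete Galois module $N$ put
\[
\cH^i_v(N)=\varinjlim_m\bigoplus_{w\mid v}H^i(K_{m,w},N).
\]
If $v\in S_c$, this is the group $C(\Gamma,H^i(K_v,N))$ of locally constant functions on $\Gamma$.

A \emph{lattice} is an $\cO[G]$-module $M$ which is free of finite rank over $\cO$.
Put $A_M=E[p^\infty]\otimes_{\Z_p}M$.
For $v\mid p$, let $E[p^\infty]^-$ and $E[p]^-$ be the unramified quotients given by reduction, and put $A_M^-=E[p^\infty]^-\otimes M$.
Set $J_v(M)=\cH^1_v(A_M^-)$ if $v\mid p$ and $J_v(M)=\cH^1_v(A_M)$ otherwise, and define
\[
\Sel(M)=\ker\Big(H^1(K_S/\Kinf,A_M)\longrightarrow\bigoplus_{v\in S}J_v(M)\Big).
\]
By Shapiro's lemma and the description of the Kummer image in \cite{CG96},
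\[
\Sel(\cO)=\Sel(E/\Kinf)\otimes\cO,\qquad\Sel(\cO[G])=\Sel(E/\Linf)\otimes\cO,
\]
where the groups on the right are the classical $p$-primary Selmer groups.
For $v\in S_f$, the module $J_v(M)$ is cofinitely generated over $\cO$.
For $v\in S_c$, the group $H^1(K_v,A_M)$ is finite and dual to $H^0(K_v,A_{M^*})$, where $M^*=\Hom_\cO(M,\cO)$.
In that case $J_v(M)$ is cotorsion with $\lambda=0$ and $\mu=\len H^1(K_v,A_M)$.

\begin{Defi}
A lattice $M$ is \emph{residually trivial} if $G$ acts trivially on $M/\pi M$.
\end{Defi}

\begin{Remark}\label{lattices}
For suitable $\cO$, the regular representation contains a residually trivial lattice of full rank.
If $G$ is abelian, we always take $\cO=\Z_p[\mu_n]$ and $M=\bigoplus_\chi\cO(\chi)$.
In general there is the following standard construction.
Choose a basis $b_1,\dots,b_n$ of $\Z_p[G]$ in which $G$ acts modulo $p$ by upper unitriangular matrices, and take $\pi=p^{1/n}$ and $M=\bigoplus_i\cO\pi^ib_i$.
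\end{Remark}

Let $M$ be residually trivial of rank $r$.
A basis of $M$ identifies $A_M[\pi]$ with $E[p]^r$.
Put
\[
H=\bigoplus_{v\in S_c}H^1(K_v,E[p]),\qquad
\cL_M=\ker\Big(H^r\longrightarrow\bigoplus_{v\in S_c}H^1(K_v,A_M)\Big).
\]
The $v$-component of $\cL_M$ is $H^0(K_v,A_M)/\pi$.
As $H^0(K_v,A_M)$ is finite, this has dimension $r\dim E(K_v)[p]$.
Hence $\dim\cL_M=\frac r2\dim H$.
Local conditions of this kind were compared by B.~Mazur--K.~Rubin in \cite{MR07}.

\begin{Defi}
Let $\cR$ be the kernel of $H^1(K_S/\Kinf,E[p])\to\bigoplus_{v\mid p}\cH^1_v(E[p]^-)$.
The \emph{residual Selmer group} $\cR_M$ is the kernel of the localization map $\cR^r\to C(\Gamma,H^r/\cL_M)$.
The dual of this map is denoted by
\[
u_M:\Omega\otimes(H^r/\cL_M)^\vee\longrightarrow(\cR^\vee)^r .
\]
\end{Defi}

Thus $\coker u_M=\cR_M^\vee$.
For $M=\cO(\chi)$ we write $A_\chi$, $\Sel(\chi)$, $\cL_\chi$, $\cR_\chi$ and $u_\chi$, and we denote the trivial character by $1$.

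\section{Preliminary Results}

The first lemma makes hypothesis (b) of Theorem~\ref{thm:KR} unnecessary.

\begin{Lemma}\label{finite}
For every lattice $M$, the groups $H^0(\Kinf,A_M)$ and $\cH^0_v(A_M^-)$ for $v\mid p$ are finite.
\end{Lemma}

\begin{proof}
The field $\Linf$ has finitely many primes above $p$, and their residue fields are finite.
This proves the local assertion.
For the global one, it suffices to show that the space $W$ of $G_{\Linf}$-invariants in $V=\Ta(E)\otimes\Q_p$ is zero.
By the local assertion, $W$ maps to zero in the unramified quotient of $V$ at every prime above $p$.
If $W\neq0$, then $V/W$ is therefore a $p$-adic character of $G_L$ which is unramified above $p$.
By class field theory it has finite order.
But a Frobenius element above $p$ acts on it by the unit root, which is not a root of unity.
\end{proof}

The next lemma is a twisted form of \cite[Lemma~3.4]{KR21}.

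\begin{Lemma}\label{surj}
If $\Sel(M)$ is cotorsion, then its defining map is surjective and $H^2(K_S/\Kinf,A_M)=0$.
\end{Lemma}

\begin{proof}
Local duality gives $\cH^2_v(A_M)=0$ for all $v$.
For $v\mid p$ the completions of $\Kinf$ have $p$-cohomological dimension one, so $J_v(M)$ is a quotient of $\cH^1_v(A_M)$.
The Poitou--Tate sequence thus reads
\[
H^1(K_S/\Kinf,A_M)\to\bigoplus_{v\in S}J_v(M)\to\mathfrak S^\vee\to H^2(K_S/\Kinf,A_M)\to0,
\]
where $\mathfrak S$ is a submodule of $H^1(K_S/K,\mathbf T)$ and $\mathbf T=\Ta(E)\otimes M^*\otimes\Lambda$.
By the Euler characteristic formulae \cite[\S4]{Gre06}, both $\corank H^1-\corank H^2$ and the corank of $\bigoplus_vJ_v(M)$ equal $[K:\Q]\operatorname{rank}M$.
Since $\Sel(M)$ is cotorsion, it follows that $H^2$ and the cokernel of the first map are cotorsion.
So $\mathfrak S$ is torsion.

On the other hand, the $f$-torsion of $H^1(K_S/K,\mathbf T)$ is a quotient of $H^0(K,\mathbf T/f)$.
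For $f=\pi$, this is an inverse limit of groups of bounded order under norm maps, so it vanishes.
For a distinguished polynomial $f$ it vanishes by Lemma~\ref{finite}.
Hence $\mathfrak S=0$.
\end{proof}

We also need a formula for the change of lattice, in the spirit of \cite{Sch87}.

\begin{Lemma}\label{isogeny}
The corank of $\Sel(M)$ depends only on $M\otimes\Q_p$.
If it is zero, the same is true of $\lambda(\Sel(M))$ and of
\[
\mu^+(M):=\mu(\Sel(M))+\sum_{v\in S_c}\len H^1(K_v,A_M).
\]
\end{Lemma}

\begin{proof}
The module $\Sel(M)^\vee\otimes\Q_p$ depends only on $M\otimes\Q_p$, which settles the corank and $\lambda$.
By Lemma~\ref{surj}, $\mu^+(M)$ is the $\mu$-invariant of the kernel of the surjection
\[
H^1(K_S/\Kinf,A_M)\longrightarrow\bigoplus_{v\mid p}J_v(M).
\]
Let $M'\subset M$ be a sublattice of index $p$, so that $0\to E[p]\to A_{M'}\to A_M\to0$ is exact.
Up to finite groups, the induced map on global cohomology has kernel $H^1(K_S/\Kinf,E[p])$ and cokernel $H^2(K_S/\Kinf,E[p])$.
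Likewise, for $v\mid p$ the map $J_v(M')\to J_v(M)$ is onto with kernel $\cH^1_v(E[p]^-)$.
By the snake lemma, $\mu^+(M')-\mu^+(M)$ is a constant independent of $M$ and $M'$.
Since $G$ is a $p$-group, every inclusion of lattices of finite index is a chain of inclusions of index $p$.
As $\pi M\simeq M$, the constant is zero.
\end{proof}

The following proposition extends the comparison method of R.~Greenberg--V.~Vatsal \cite{GV00} to our setting.

\begin{Proposition}\label{index}
Let $M$ be residually trivial of rank $r$.
Then $\Sel(M)[\pi]$ and $\cR_M$ have the same $\Omega$-corank.
In particular, $\Sel(M)$ is cotorsion with $\mu=0$ if and only if $\cR_M$ is finite.
In that case $u_M$ is injective, and
\[
\lambda(\Sel(M))+\sum_{v\in S_f}\corank_\cO J_v(M)=\dim\cR_M+rc
\]
for an integer $c$ which does not depend on $M$.
\end{Proposition}

\begin{proof}
Put $\mathcal W=H^1(K_S/\Kinf,A_M)$ and $\mathcal J=\bigoplus_{v\in S_p\cup S_c}J_v(M)$, and let $Y=\ker(\mathcal W\to\mathcal J)$.
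Then $Y/\Sel(M)$ embeds in $\bigoplus_{v\in S_f}J_v(M)$, which is cofinitely generated over $\cO$.
Consider the square
\[
\begin{CD}
H^1(K_S/\Kinf,E[p])^r @>{\alpha}>> \bigoplus_{v\mid p}\cH^1_v(E[p]^-)^r\oplus C(\Gamma,H^r/\cL_M)\\
@VVV @VVV\\
\mathcal W[\pi] @>{\beta}>> \mathcal J[\pi].
\end{CD}
\]
The vertical maps are onto, with kernels $H^0(\Kinf,A_M)/\pi$ and $\bigoplus_{v\mid p}\cH^0_v(A_M^-)/\pi$.
By Lemma~\ref{finite}, these have the same dimensions as $E(\Kinf)[p]^r$ and $\bigoplus_{v\mid p}\cH^0_v(E[p]^-)^r$.
Since $\ker\alpha=\cR_M$ and $\ker\beta=Y[\pi]$, the first two assertions follow.

Suppose that $\cR_M$ is finite.
Write $\ind=\dim\ker-\dim\coker$, and write $\sim$ for equality up to $r$ times an integer independent of $M$.
By Lemma~\ref{surj}, the left hand side of the formula is $\corank_\cO Y$, and there is an exact sequence
\[
0\to Y[\pi]\to\mathcal W[\pi]\xrightarrow{\beta}\mathcal J[\pi]\to Y/\pi\to\mathcal W/\pi\to\mathcal J/\pi .
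\]
Because the global and local $H^2$ of $A_M$ vanish, the last map is the sum of $r$ copies of
\[
H^2(K_S/\Kinf,E[p])\longrightarrow\bigoplus_{v\in S_c}\cH^2_v(E[p]).
\]
Thus $\beta$ and $\alpha$ have finite kernels and cokernels, and
\[
\corank_\cO Y=\dim Y[\pi]-\dim Y/\pi\sim\ind\beta\sim\ind\alpha .
\]
The first component of $\alpha$ is the sum of $r$ copies of the map defining $\cR$.
Hence $\cR^r\to C(\Gamma,H^r/\cL_M)$ has finite cokernel, and its index is $\sim\ind\alpha$.
The dual $\ker u_M$ of this cokernel is a finite submodule of a free $\Omega$-module, so it is zero.
The index is therefore $\dim\cR_M$.
\end{proof}

\section{Kida's Formula without Finite Decomposition}

In this section $M$ is a residually trivial lattice of rank $n$ in the regular representation of $G$, and we impose the following.

\begin{assumption}\label{fg}
The group $\Sel(E/\Kinf)$ is cofinitely generated over $\Z_p$.
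\end{assumption}

By Proposition~\ref{index}, the map $u_1$ is injective with finite cokernel, so it becomes an isomorphism over $\F_p((T))$.

\begin{Defi}
For $v\in S_c$ put
\[
m_v(M)=\len H^1(K_v,A_M)-\sum_{w\mid v}\ord_p\#E(L_w)[p^\infty],
\]
where $w$ runs over primes of $L$.
Put
\[
\Delta_M=\det\big((u_1^{\oplus n})^{-1}\circ u_M\big)\in\F_p((T)).
\]
The determinant is taken in $\F_p$-bases of $(H^n/\cL_M)^\vee$ and $(H^n/\cL_1^n)^\vee$, which have the same dimension.
It is well defined up to $\F_p^\times$.
\end{Defi}

\begin{Th}\label{main}
If $\Delta_M\neq0$, then $\Sel(E/\Linf)$ is cotorsion, $\mu(E/\Linf)=\sum_{v\in S_c}m_v(M)$, and
\[
\lambda(E/\Linf)=n\lambda(E/\Kinf)+\sum_{w'\in\cP_1}(e_{w'}-1)+\sum_{w'\in\cP_2}2(e_{w'}-1)+\ord_T\Delta_M .
\]
If $\Delta_M=0$, then either $\Sel(E/\Linf)$ is not cotorsion or $\mu(E/\Linf)>\sum_{v\in S_c}m_v(M)$.
\end{Th}

\begin{proof}
The source and target of $u_M$ have the same $\Omega$-rank.
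So $\Delta_M\neq0$ if and only if $\cR_M$ is finite, that is, if and only if $\Sel(M)$ is cotorsion with $\mu=0$.
In that case, comparing the lengths of the cokernels of $u_M$ and $u_1^{\oplus n}$ gives
\begin{equation}\label{eq:ord}
\ord_T\Delta_M=\dim\cR_M-n\dim\cR_1 .
\end{equation}
By Lemma~\ref{isogeny}, $\Sel(E/\Linf)$ is cotorsion if and only if $\Sel(M)$ is, and then
\[
\lambda(E/\Linf)=\lambda(\Sel(M)),\qquad\mu(E/\Linf)=\mu(\Sel(M))+\sum_{v\in S_c}m_v(M).
\]
This proves everything except the formula for $\lambda$.

For primes $w'\mid v'$ of $\Linf$ and $\Kinf$ above $S_f$, let $\sigma_{w'}$ and $\sigma_{v'}$ be the $\Z_p$-coranks of $H^1(L_{\infty,w'},E[p^\infty])$ and $H^1(K_{\infty,v'},E[p^\infty])$.
The corank of $J_v(M)$ depends only on $M\otimes\Q_p$.
Hence Proposition~\ref{index} and \eqref{eq:ord} give
\[
\lambda(E/\Linf)+\sum_{w'}\sigma_{w'}=n\Big(\lambda(E/\Kinf)+\sum_{v'}\sigma_{v'}\Big)+\ord_T\Delta_M .
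\]
The field $K_{\infty,v'}$ has no unramified $p$-extension, so there are $n/e_{w'}$ primes above $v'$.
It remains to evaluate $e_{w'}\sigma_{v'}-\sigma_{w'}$ for each $w'$.
This is zero if $e_{w'}=1$.
If $e_{w'}>1$, then $\mu_p\subset K_v$.
By \cite[Proposition~2.4]{GV00}, each corank is then the multiplicity of $1$ as a root of the Euler factor modulo $p$.
This is $1$ for type 1, $2$ for type 2, and $0$ otherwise.
Since $p\geq5$, the primes $w'$ and $v'$ have the same type, and the formula follows.
\end{proof}

\begin{Remark}
Assume hypothesis (a) of Theorem~\ref{thm:KR}, and let $v\in S_c$.
If $v$ ramifies in $L$, then $\mu_p\subset K_v$, and (a) forces $E(K_v)[p]=0$.
All local terms at $v$ then vanish.
If $v$ is unramified in $L$, we use that the Tamagawa number at $v$ is prime to $p$.
It implies that the $v$-component of $\cL_M$ is the unramified subspace.
It also implies that $\len H^0(K_v,A_{M^*})$ is the valuation of $\det(\Fr_v-1)$ on the inertia invariants of $\Ta(E)\otimes M^*\otimes\Q_p$, which does not depend on the lattice.
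Hence $m_v(M)=0$ and $\Delta_M=1$, and we obtain Theorem~\ref{thm:KR} without (b).
\end{Remark}

\begin{Remark}
Let $n=p$, let $v\in S_c$ be non-split in $L$, and put $N=E(L_w)[p^\infty]$.
Let $N_0\subset N$ be the kernel of the norm.
Then $\sum_{\chi\neq1}\len H^0(K_v,A_\chi)=\ord_p\#N_0$, so
\[
m_v(M)=\ord_p\big(\#N^G\cdot\#N_0/\#N\big)=\dim H^1(G,N).
\]
Thus $\sum_vm_v(M)$ is the right hand side of \eqref{eq:TTT}.
\end{Remark}

\section{Ring Class Extensions of the Anticyclotomic Tower}

For the rest of the article we work under the following assumption.

\begin{assumption}\label{ac}
The curve $E$ is defined over $\Q$, has good ordinary reduction at $p$, and $G_\Q\to\operatorname{Aut}E[p]$ is surjective.
The field $K$ is imaginary quadratic, $\Kinf$ is its anticyclotomic $\Z_p$-extension, and $L$ lies in a ring class field of $K$.
\end{assumption}

Let $a_\ell$ be the Hecke eigenvalues of $E$ and $\rho$ the representation on $\Ta(E)$.
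Let $\eta$ be the quadratic character of $K$ and $\tau$ a complex conjugation.
Since $p\geq5$, the image of $\rho$ is $\mathrm{GL}_2(\Z_p)$, and $\rho(G_F)\supset\mathrm{SL}_2(\Z_p)$ for every solvable extension $F/\Q$.
In particular $E(F)[p]=0$ for such $F$.

We take $S$ to be the set of primes above a finite set of rational primes, also denoted by $S$, which includes those ramified in $K$.
Then $S_c$ consists of the primes of $S\setminus S_p$ that are non-split over $\Q$ (see \cite{Bri07}).
We take $\cO$ and $M$ as in Remark~\ref{lattices}.

\begin{Th}\label{ringclass}
\begin{enumerate}
\item For every character $\chi$ of $G$, the group $\Sel(\chi)$ has corank $(1-w(\chi))/2$ and $\mu=0$.
Hence $\corank_\Lambda\Sel(E/\Linf)=\#\{\chi:w(\chi)=-1\}$.
\item If $w(\chi)=1$ for all $\chi$, then Assumption~\ref{fg} holds, $\Delta_M\neq0$, and
\[
\mu(E/\Linf)=\sum_{w\in\cQ_1}\ord_p(e_w)+\sum_{w\in\cQ_2}2\ord_p(e_w).
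\]
\end{enumerate}
\end{Th}

The proof takes up this section.
Fix $\chi$, and fix $k\geq1$ such that
\begin{equation}\label{eq:k}
p^{k-1}H^2\big(K_v,\Ta(E)\otimes\cO(\chi^{-1})\big)=0\quad\text{for all }v\in S_c .
\end{equation}

\subsection{Admissible primes}
Following \cite{BD05}, call a prime $q\notin S$ \emph{admissible} if it is inert in $K$, $q\not\equiv\pm1\pmod p$, and $a_q\equiv\epsilon_q(q+1)\pmod{p^k}$ for a sign $\epsilon_q$.
Then $E[p^k]\simeq\mu_{p^k}\oplus\Z/p^k$ over $K_q$.
The unramified subspace of $H^1(K_q,E[p])$ and the quotient by it are lines, dual to each other.
We call the image of a class in this quotient its \emph{residue}.

\begin{Lemma}\label{cheb}
There are infinitely many admissible primes.
If $s\in H^1(K_m,E[p])$ is non-zero, then for infinitely many admissible $q$ the class $s$ is non-zero at some prime above $q$.
\end{Lemma}

\begin{proof}
The mod $p$ cyclotomic character takes at least three values on $\tau G_{K_m}$.
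So for each sign $\epsilon$ there is $\sigma\in\tau G_{K_m}$ with $\rho(\sigma)=\epsilon\diag(1,a)$ and $a\not\equiv\pm1\pmod p$.
Primes with Frobenius $\sigma$ in $K_m(E[p^k])$ are admissible.

Choose $\epsilon$ so that the component $s^\epsilon$ of $s$ on which $\tau=\epsilon$ is non-zero.
View $s^\epsilon$ as a cocycle over $K_m^\tau$ with values in $W$, where $W=E[p]$ if $\epsilon=1$ and $W=E[p]\otimes\eta$ otherwise.
The group $\Gal(K_m(E[p^k])/K_m)$ contains the central element $-1$.
Hence the restriction of $s^\epsilon$ to $K_m(E[p^k])$ is a non-zero homomorphism, and it is onto $W$ by irreducibility.
Since $(\sigma-1)W\neq W$, we may multiply $\sigma$ by an element fixing this field so that $s^\epsilon(\sigma)\notin(\sigma-1)W$.
The Chebotarev density theorem now gives infinitely many admissible $q$ with a $\tau$-stable prime of $K_m$ above $q$ at which $s^\epsilon$ is non-zero.
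Localization there commutes with $\tau$, so $s$ is non-zero there too.
\end{proof}

\subsection{Test forms}
A hat denotes finite adeles.
For $\ell\neq p$, let $\cT_\ell$ be the maximal compact subgroup of $K_\ell^\times/\Q_\ell^\times$, which is the whole group if $\ell$ is non-split.
Put $\cT=\prod_{\ell\neq p}\cT_\ell$.

All our quaternion algebras $B$ contain $K$ and are split at $p$.
A \emph{level} is a compact open subgroup $U=\prod U_\ell\supset\widehat\Z^\times$ of $\widehat B^\times$ of the following form.
For $\ell=p$ and for $\ell\notin S$, the group $U_\ell$ is the local unit group of a fixed maximal order containing $\cO_K$.
For the other $\ell$, it is normalized by $\cT_\ell$ and $U_\ell/\Z_\ell^\times$ is torsion-free; such groups $U_\ell/\Z_\ell^\times$ can be taken arbitrarily small.
The group $\cT$ acts by right translation on the Shimura set or curve of level $U$.

\begin{Defi}
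A \emph{test form} on a definite algebra $B$ is a function $\phi$ from $\cX=B^\times\backslash\widehat B^\times/U$ to $\cO/p^k$, for some level $U$, such that
\begin{enumerate}
\item $\phi$ is non-zero modulo $\pi$,
\item $T_\ell\phi=a_\ell\phi$ for $\ell=p$ and for all $\ell\notin S$ at which $B$ splits,
\item $\phi(gt)=\chi(t)\phi(g)$ for all $t\in\cT$.
\end{enumerate}
\end{Defi}

Let $\Pi$ be the automorphic representation of $E$.
We recall the theorem of J.~Tunnell and H.~Saito \cite{Tun83,Sai93}.
For each non-split $\ell$, there is a unique quaternion algebra over $\Q_\ell$ on which the Jacquet--Langlands transfer of $\Pi_\ell$ contains a $\chi$-eigenvector for $K_\ell^\times$.
The set $\mathcal D(\chi)$ of $\ell$ for which it is a division algebra consists of bad primes of $E$, and
\begin{equation}\label{eq:sign}
w(\chi)=-(-1)^{\#\mathcal D(\chi)} .
\end{equation}
At a split prime, the Kirillov model shows that every character of $\cT_\ell$ occurs in $\Pi_\ell$.

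\begin{Lemma}\label{testform}
If $w(\chi)=1$, there is a test form on an algebra which splits at all primes outside $S$.
If $w(\chi)=-1$ and $q_0$ is admissible, there is a test form on an algebra which splits at all primes outside $S\cup\{q_0\}$.
\end{Lemma}

\begin{proof}
Let $B_0$ be the algebra whose finite ramified primes are those of $\mathcal D(\chi)$.
In the transfer of $\Pi$ to $B_0$, take the tensor product of $\chi$-eigenvectors for $\cT_\ell$ at $\ell\in S\setminus\{p\}$ and of spherical vectors elsewhere.
It is fixed by some level $U$.
If $w(\chi)=1$, then $B_0$ is definite, and the linear equations (2) and (3) have a non-zero complex solution.
They are defined over $\Q(\chi)$, so they have a solution with values in $\cO$ which is non-zero modulo $\pi$.

Let $w(\chi)=-1$.
Then $B_0$ is indefinite, and we use K.~Ribet's level raising argument.
Let $J_0$ be the Jacobian of the projective Shimura curve $X_0$ of level $U$.
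Our vector gives a non-zero eigenvector in $\Hom(J_0,E)\otimes\cO$.
After scaling, we get a $G_\Q$-map $\Psi_0:\Ta(J_0)\to\Ta(E)\otimes\cO$ which is non-zero modulo $\pi$, with $\Psi_0T_\ell=a_\ell\Psi_0$ and $\Psi_0t=\chi(t)\Psi_0$.
Modulo $\pi$ it is onto $E[p]$, by irreducibility.
Let $\Fr$ be the Frobenius at $q_0$.
As $E[p^k]/(\Fr^2-1)\simeq\Z/p^k$, we obtain a map
\begin{equation}\label{eq:functional}
\Ta(J_0)/(\Fr^2-1)\longrightarrow\cO/p^k
\end{equation}
with the same eigenvalues, which is non-zero modulo $\pi$.

Let $B$ be the definite algebra ramified at $\mathcal D(\chi)\cup\{q_0\}$, and $\cX$ its Shimura set of level $U$ away from $q_0$.
Let $J_1$ be the Jacobian of the curve obtained from $X_0$ by adding $\Gamma_0(q_0)$-level.
The special fibre of this curve at $q_0$ consists of two copies of that of $X_0$, crossing at the supersingular points, which are indexed by $\cX$.
The two degeneracy maps restrict to $(1,\Fr)$ on one copy and to $(\Fr,1)$ on the other (see \cite{DR73} and \cite[\S2]{MS21}).

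Localize at the non-Eisenstein ideal $\mathfrak m=(p,\,T_\ell-a_\ell:\ell\notin S\cup\{q_0\})$.
Ihara's lemma says that the degeneracy maps give a surjection $\Ta(J_1)_{\mathfrak m}\to\Ta(J_0)_{\mathfrak m}^2$.
See \cite{Iha75} for modular curves, and \cite{DT94}, \cite[Theorem~1.1]{MS21} otherwise.
The Tate module of the special fibre is a submodule of $\Ta(J_1)_{\mathfrak m}$ with quotient $\Z_p[\cX]_{\mathfrak m}$.
Its image in $\Ta(J_0)^2_{\mathfrak m}$ is the image of $\left(\begin{smallmatrix}1&\Fr\\ \Fr&1\end{smallmatrix}\right)$.
We get a surjection $\Z_p[\cX]_{\mathfrak m}\to\Ta(J_0)_{\mathfrak m}/(\Fr^2-1)$ which commutes with all Hecke operators away from $q_0$.
Its composite with \eqref{eq:functional} is a test form.
\end{proof}

\subsection{Non-vanishing of the theta element}
Fix a test form $\phi$ on $B$, of level $U$, as in Lemma~\ref{testform}.
By the Chebotarev density theorem, we may fix a prime $\ell_0\notin S$ with $\ell_0\equiv1$ and $a_{\ell_0}\not\equiv2\pmod p$, whose class in $\Q^\times_{>0}\backslash\widehat\Q^\times/\nrd U$ is trivial.

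Write $\cO_K\otimes\Z_p=\Z_p\oplus\Z_p\omega$, and use this basis to identify $B_p$ with $M_2(\Q_p)$ and $U_p$ with $\mathrm{GL}_2(\Z_p)$.
Put $h=\diag(1,p)\in B_p^\times$.
Then $h^m\Z_p^2$ is the order $R_m=\Z_p\oplus p^m\Z_p\omega$.
Let
\[
\cG=\widehat K^\times/K^\times\widehat\Q^\times\cT .
\]
For $m\geq1$, the group $R_m^\times/\Z_p^\times\simeq\Z_p$ maps isomorphically onto an open subgroup $Z_m$ of $\cG$.
The torsion subgroup $\cG_0$ of $\cG$ is finite, and $\cG/\cG_0=\Gamma$.

Let $f$ be the reduction of $\phi$ modulo $\pi$.
It is $\cT$-invariant, because $\chi\equiv1\pmod\pi$.
Put $f'(g)=f(g)-a_p^{-1}f(gh^{-1})$ and
\[
\theta_m=a_p^{-m}\sum_{t\in\cG/Z_m}f'(th^m)\,[t]\in\F_p[\cG/\cG_0Z_m].
\]
The sublattices of index $p$ in $R_m$ are $pR_{m-1}$ and the $zR_{m+1}$ with $z\in Z_m/Z_{m+1}$.
So $T_pf=a_pf$ gives $\sum_zf'(tzh^{m+1})=a_pf'(th^m)$.
Hence the $\theta_m$ define an element $\theta\in\Omega$.

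We use the following case of the theorem of Cornut--Vatsal.

\begin{Th}[{\cite[Corollary~2.10]{CV05}}]\label{CV}
Let $U'\subset\widehat B^\times$ be a compact open subgroup.
Let $\delta_1,\dots,\delta_r\in\widehat K^\times$ be such that, for $i\neq j$, the $p$-component of $\delta_i/\delta_j$ is not in $K^\times\Q_p^\times$.
Then for all $g\in B_p^\times$ outside finitely many double cosets $K^\times gU'$, the set
\[
\{(\delta_itg)_i:t\in\widehat K^\times\}\subset(B^\times\backslash\widehat B^\times/U')^r
\]
is a union of fibres of the reduced norm map to $(\Q^\times_{>0}\backslash\widehat\Q^\times/\nrd U')^r$.
\end{Th}

\begin{Proposition}\label{theta}
The element $\theta$ is non-zero.
\end{Proposition}

\begin{proof}
We first check that representatives $\delta_1=1,\delta_2,\dots,\delta_r$ of $\cG_0$ satisfy the hypothesis of Theorem~\ref{CV}.
Let $\delta$ have finite order in $\cG$ and $p$-component in $K^\times\Q_p^\times$.
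We may assume that $\delta_p=1$.
Write $\delta^j=ay$ with $j\geq1$, $a\in K^\times$ and $y\in\widehat\Q^\times\cT$.
The $p$-component shows that $a\in\Q^\times$.
The groups $K_\ell^\times/\Q_\ell^\times\cT_\ell$ are torsion-free, so $\delta\in\widehat\Q^\times\cT$, and $\delta$ is trivial in $\cG$.

Let $\widehat B^1$ be the group of elements of reduced norm one.
We claim that $f'$ is not right $\widehat B^1$-invariant on either of the two sets $\{g:\eta(\nrd g)=\pm1\}$.
Suppose that it is invariant on one of them.
An admissible prime $\ell$ is inert and has $a_\ell\not\equiv0\pmod p$, so $f'=a_\ell^{-1}T_\ell f'$ is invariant on the other as well.
By the definition of $f'$, the function $f$ is then invariant under both $\mathrm{SL}_2(\Z_p)$ and $h\,\mathrm{SL}_2(\Z_p)h^{-1}$.
These generate $\mathrm{SL}_2(\Q_p)$, so $f$ factors through the reduced norm by strong approximation.
Hence $T_{\ell_0}f=2f$, contrary to the choice of $\ell_0$.
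This proves the claim.

Put $U'=U\cap h^{-1}Uh$, which fixes $f'$.
The double cosets $K^\times h^mU'$ are distinct, so Theorem~\ref{CV} applies to $g=h^m$ for large $m$.
By the claim, there are $y,y'$ with $\nrd y=\nrd y'$, $\eta(\nrd y)=\eta(\nrd h^m)$ and $f'(y)\neq f'(y')$.
By class field theory, there is $t_0\in\widehat K^\times$ with $\nrd(t_0h^m)\in\Q^\times_{>0}\nrd y$.
Replace the first entry of $(\delta_it_0h^m)_i$ by $y$, or by $y'$.
By Theorem~\ref{CV}, both resulting tuples have the form $(\delta_ith^m)_i$.
The two corresponding sums $\sum_if'(\delta_ith^m)$ differ, and each is a coefficient of $a_p^m\theta_m$.
\end{proof}

\subsection{Construction of cohomology classes}
Let $F_m/K$ be the class field with group $\cG/Z_m$, and put $K'_m=F_m\cap\Kinf$.
Let $S'=S$ if $w(\chi)=1$, and $S'=S\cup\{q_0\}$ otherwise.
An admissible prime $q$ splits completely in $K'_m/K$.
So the residues at the primes above $q$ form a free module $\mathcal S_q$ of rank one over $\F_p[\Gal(K'_m/K)]$.

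\begin{Proposition}\label{classes}
There are integers $c$ and $m_0$ with the following property.
For every $m\geq m_0$ and every admissible $q\notin S'$, there is a class $\kappa\in H^1(K'_m,E[p])$, unramified outside $S'\cup\{q\}$, such that
\begin{enumerate}
\item at the primes above $S_c$, the class $\kappa$ is orthogonal to $\cL_\chi$,
\item $\kappa$ vanishes at the primes above $S_f$, and maps to zero in $H^1(K'_{m,w},E[p]^-)$ for $w\mid p$,
\item the residue of $\kappa$ generates $T^c\theta\,\mathcal S_q$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Step 1: The Shimura curve.}
Let $B'\supset K$ be the indefinite algebra obtained from $B$ by changing the invariants at $q$ and $\infty$.
Identify $\widehat B'$ with $\widehat B$ away from $q$, compatibly with $K$.
Let $X_{/\Q}$ be the Shimura curve for $B'$ whose level agrees with $U$ away from $q$, and let $J=\operatorname{Pic}^0X$.
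It has good reduction at $p$ and outside $S'\cup\{q\}$.
Let $z$ be a fixed point of $K^\times$ in $\mathbb C\setminus\mathbb R$.
For $b\in\widehat B^\times$ with $b_q=1$, let $x(b)=[z,b]\in X$.
These CM points are defined over ring class fields of conductor prime to $q$.
We normalize the reciprocity map so that $\rec(t)x(b)=x(tb)$ for $t\in\widehat K^\times$ with $t_q=1$.

We use the following standard facts.
The first is the \v{C}erednik--Drinfeld uniformization \cite{BC91}, and the others are due to Raynaud and Grothendieck \cite{Gro72}.
See also \cite[\S5]{BD05} and, for arbitrary level, \cite[\S1]{Nek12}.
\begin{enumerate}
\item[(i)] Over $K_q$, the curve $X$ is a disjoint union of Mumford curves.
It has a regular semistable model whose dual graph has vertex set $\mathcal V=\cX\times\Z/2$ and adjacency operator $(x,i)\mapsto(T_qx,i+1)$.
For a suitable labelling and a suitable prime $\fq$ above $q$, each $x(b)$ specializes to the component $(b,0)$.
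\item[(ii)] The component group of $J$ over $K_q$ is the group of elements of $\Z[\mathcal V]$ of degree zero on each connected component, modulo the image of the Laplacian.
The class of a divisor supported on $X(K_q)$ maps to its specialization.
\item[(iii)] Let $\Phi$ be the $p$-part of the component group.
The inertia coinvariants of $\Ta(J)$ at $q$ are an extension of a trivial $G_{K_q}$-module by $\Phi(1)$.
The Kummer class of a point of $J(K_q)$, restricted to inertia, is the homomorphism $\Z_p(1)\to\Phi(1)$ given by the image of the point in $\Phi$.
\end{enumerate}
These descriptions are compatible with Hecke operators away from $q$.

\emph{Step 2: A map to $E[p^k]\otimes\cO$.}
Let $I=(p^k,\,T_\ell-a_\ell:\ell\notin S'\cup\{q\})$ and $P=\Ta(J)/I$.
For $g\in G_\Q$ put $\bar g=\det\rho(g)\,g^{-1}$.
By the Eichler--Shimura relation and the Chebotarev density theorem, $g+\bar g=\tr\rho(g)$ on $P$.
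Let $\mathcal A$ be the quotient of $(\Z/p^k)[G_\Q]$ by these relations.
We show that the surjection $\rho:\mathcal A\to M_2(\Z/p^k)$ is injective, by the argument of \cite{BLR91}.

The map $a\mapsto\bar a=\tr\rho(a)-a$ is an anti-involution of $\mathcal A$.
If $\rho(u)=0$, then applying it to $ug$ gives $ug=\bar gu$.
Hence $ugg'=\bar g\bar g'u=ug'g$, and so $ug=u$ for all $g$ in the commutator subgroup.
For such $g$ we get $(2-\tr\rho(g))u=0$.
Choosing $g$ with $\tr\rho(g)\not\equiv2\pmod p$ gives $u=0$.

It follows that $P=E[p^k]\otimes P_0$, where $G_\Q$ acts only on the first factor and the Hecke operators act only on the second.
In particular, $P$ is unramified at $q$.
Since $q^2\not\equiv1\pmod p$, Frobenius splits the extension in (iii).
Reducing modulo $I$ and comparing eigenspaces, we obtain a Hecke equivariant isomorphism $P_0\simeq\Phi/I$.

The function $\psi(x,i)=\epsilon_q^i\phi(x)$ on $\mathcal V$ kills the image of the Laplacian, because $q+1\equiv\epsilon_qa_q\pmod{p^k}$.
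By (ii), it defines a map $\Phi/I\to\cO/p^k$.
Put
\[
\Psi=1\otimes\psi:\Ta(J)\longrightarrow E[p^k]\otimes\cO .
\]
This is a $G_\Q$-map, and $\Psi t=\chi(t)\Psi$ for $t\in\cT$.

\emph{Step 3: The class.}
The divisor $(T_{\ell_0}-\ell_0-1)x(b)$ has degree zero on each geometric component of $X$.
Let $y(b)$ be the image of its Kummer class under $\Psi$, divided by the unit $a_{\ell_0}-\ell_0-1$.
By (i)--(iii), the residue of $y(b)$ at $\fq$ is $\phi(b)$.

Let $\cT^0\subset\cT$ be the open subgroup of elements in the image of $U$; the character $\chi$ is trivial on it.
Let $\widetilde F_m\supset F_m$ be the class field with group $\widehat K^\times/K^\times\widehat\Q^\times\cT^0R_m^\times$.
It is unramified outside $S$, and $q$ splits completely in $\widetilde F_m/K$.
Choose $m_0\geq1$ so that $\chi$ is trivial on $R_{m_0}^\times$.
For $m\geq m_0$, put
\[
y_m=y(h^m)-a_p^{-1}y(h^{m-1})\in H^1(\widetilde F_m,E[p^k]\otimes\cO).
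\]
Every $t\in\cT$ commutes with $h$, so $\rec(t)y_m=\chi(t)y_m$.
The group $\Gal(\widetilde F_m/F_m)$ is the image of $\cT$, and $E(\widetilde F_m)[p]=0$.
Hence $y_m$ is the restriction of a unique class in $H^1(F_m,E[p^k]\otimes\cO(\chi^{-1}))$, and this class is unramified outside $S'\cup\{q\}$.
Let $\bar y_m\in H^1(F_m,E[p])$ be its reduction modulo $\pi$, and let $\kappa_0$ be the corestriction of $\bar y_m$ to $K'_m$.

The residue of $\rec(t)\bar y_m$ at $\fq$ is $f'(th^m)$.
So the residues of the conjugates of $\kappa_0$ at $\fq$ are the coefficients of $a_p^m\theta_m$.
The involution $\gamma\mapsto\gamma^{-1}$ preserves every ideal of $\Omega$, so the residue of $\kappa_0$ generates $\theta\,\mathcal S_q$.

\emph{Step 4: Local conditions.}
The class $\kappa_0$ lifts to a class with coefficients in $E[p^k]\otimes\cO(\chi^{-1})$.
At a prime above $v\in S_c$, the obstruction to lifting it to $H^1(K_v,\Ta(E)\otimes\cO(\chi^{-1}))$ is therefore a multiple of $p^k/\pi$ in the group \eqref{eq:k}, and it vanishes.
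By local duality, the classes that lift are exactly those orthogonal to $\cL_\chi$.

Since $p>2$, the map $J[p]\to E[p]^-$ induced by $\Psi$ extends to the finite flat models over $\Z_p$ \cite{Ray74}.
It thus kills the connected part of $J[p]$.
Kummer cocycles send inertia into the connected part.
So for $w\mid p$, the image of $\bar y_m$ in $H^1(F_{m,w},E[p]^-)$ becomes unramified over $\widetilde F_m$.
The number of such $w$ is bounded, and $[\widetilde F_m:F_m]\leq[\cT:\cT^0]$.
Hence the local classes with this property form a Galois stable space of bounded dimension.
Its corestriction is an $\Omega$-module of bounded dimension which contains the image of $\kappa_0$.
The sum of the groups $H^1(K'_{m,w},E[p])$ over the primes $w$ above $S_f$ also has bounded dimension.
Let $c$ bound both dimensions; it does not depend on $m$ or $q$.
Then $\kappa=T^c\kappa_0$ has all the required properties.
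\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{ringclass}]
(1) If $w(\chi)=1$, put $\cR'=\cR_\chi$.
Otherwise, let $\cR'\subset\cR_\chi$ consist of the classes that vanish at all primes above $q_0$.
We claim that $T^d$ kills $\cR'$, where $d=c+\ord_T\theta$.
This number is finite by Proposition~\ref{theta}.

Suppose that $s\in\cR'$ and $T^ds\neq0$.
For large $m$, the class $s$ comes from $H^1(K_S/K'_m,E[p])$ and maps to zero in $H^1(K'_{m,w},E[p]^-)$ for all $w\mid p$.
By Lemma~\ref{cheb}, there is an admissible $q\notin S'$ with $\loc_q(T^ds)\neq0$.
Let $\kappa$ be given by Proposition~\ref{classes}, and pair an element of $\Omega s$ with an element of $\Omega\kappa$.
The local Tate pairings vanish at all primes not above $q$.
Above $p$, this is because both classes come from the isotropic line $\ker(E[p]\to E[p]^-)$.
By global reciprocity, $\loc_q(\Omega s)$ is orthogonal to $T^d\mathcal S_q$.
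So it has dimension at most $d$ and is killed by $T^d$.
This contradiction proves the claim, and therefore $\cR'$ is finite.

If $w(\chi)=1$, we conclude by Proposition~\ref{index}.
If $w(\chi)=-1$, then $\cR_\chi/\cR'$ embeds in $C(\Gamma,H^1_{\mathrm{ur}}(K_{q_0},E[p]))$.
So $\Sel(\chi)[\pi]$ has $\Omega$-corank at most one, and it suffices to show that $\Sel(\chi)$ is not cotorsion.
A character $\xi$ of $\Gamma$ of finite order is locally trivial at the non-split primes $\ell\neq p$.
Thus $w(\chi\xi)=-1$ by \eqref{eq:sign}.
The $p$-parity conjecture holds for $E/K$ by \cite{DD10}, and hence for its twists by ring class characters of $p$-power order by \cite{dLR11}.
It says that $\chi\xi$ has odd multiplicity in $\Sel(E/LK_m)^\vee\otimes\overline\Q_p$ for large $m$.
As this holds for all $\xi$, and also for $\chi^{-1}$, the group $\Sel(\chi)$ is not cotorsion.
The corank of $\Sel(E/\Linf)$ is now given by Lemma~\ref{isogeny}.

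(2) By (1), the groups $\Sel(1)$ and $\Sel(M)$ are cotorsion with $\mu=0$.
So Assumption~\ref{fg} holds and $\Delta_M\neq0$.
By Theorem~\ref{main}, it remains to compute $m_v(M)$ for $v\in S_c$.

Let $w\mid v\mid\ell$.
The group $\Gal(L_w/K_v)$ is a quotient of $K_v^\times/\Q_\ell^\times$.
If it is trivial, then $m_v(M)=0$.
Otherwise $\ell$ is inert and $L_w=K_v(\ell^{1/e})$, where $e=e_w=p^a$ divides $\ell+1$.
Each of the $n/e$ primes $w\mid v$ contributes
\begin{equation}\label{eq:local}
\sum_{\xi\neq1}\len H^0(K_v,A_\xi)-\ord_p\frac{\#E(L_w)[p^\infty]}{\#E(K_v)[p^\infty]}
\end{equation}
to $m_v(M)$, where $\xi$ runs over the characters of $\Gal(L_w/K_v)$.
This is zero if $E(K_v)[p]=0$, which includes the case of additive reduction.
Multiplicative reduction is split over $K_v$.
So we may assume that $w\in\cQ_1\cup\cQ_2$.

In both cases $E[p]\subset E(L_w)$.
Indeed, for type 2 the Frobenius of $\ell$ on $E[p]$ has determinant $-1$ and an eigenvalue $\pm1$, so its square is trivial.
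For type 1 the Tate parameter lies in $\Q_\ell^\times$, which is generated by $\ell$ modulo $p$-th powers.

Let $\sigma$ generate tame inertia, let $\xi$ have order $p^b>1$, and put $\varpi=\xi(\sigma)-1$.
Since $\sigma$ is unipotent on $\Ta(E)$, the determinant of $\sigma-1$ on $\Ta(E)\otimes\cO(\xi)$ is $\varpi^2$.
The inertia invariants of $A_\xi$ thus have length $2/\varphi(p^b)$.
They are killed by $\varpi^2$, hence by $p$.
So they are fixed by $G_{L_w}$, and therefore by $G_{K_v}$.
There are $\varphi(p^b)$ characters of order $p^b$, so the sum in \eqref{eq:local} is $2a$.
The quotient in \eqref{eq:local} is the ratio of the Tamagawa numbers, which is $e$ for type 1 and $1$ for type 2.
Hence $w$ contributes $a$ if $w\in\cQ_1$ and $2a$ if $w\in\cQ_2$.
\end{proof}

\begin{Remark}\label{signs}
If $L/K$ is unramified at the inert primes of bad reduction, then \eqref{eq:sign} gives $w(\chi)=w(1)$ for all $\chi$.
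Part (2) then applies as soon as $E/K$ has root number $+1$.
\end{Remark}

\section{Large $\lambda$-Invariant with Two Ramified Primes}

We keep $E$, $p$ and $K$ as in Assumption~\ref{ac}, and suppose that $w(1)=1$.

\begin{Th}\label{values}
For every $j\geq0$ there are infinitely many ring class extensions $L/K$ of degree $p$, ramified at exactly two primes, both inert over $\Q$ and of type 2, such that $\Sel(E/\Linf)$ is cotorsion with
\[
\mu(E/\Linf)=4,\qquad\lambda(E/\Linf)=p\,\lambda(E/\Kinf)+4(p-1)j .
\]
\end{Th}

Let $S$ consist of $p$, the bad primes of $E$ and the primes ramified in $K$.
By Theorem~\ref{ringclass}, the group $\cR_1$ is finite.
It does not change when inert primes of good reduction are added to $S$, since the local condition there is the unramified one.
Fix $j$, and fix $m$ with $p^m>\dim\cR_1+2j$.
Let $\Omega_m=\F_p[\Gal(K_m/K)]=\Omega/T^{p^m}$, and let $\iota$ be its involution $\gamma\mapsto\gamma^{-1}$.

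Since $E(\Kinf)[p]=0$, the group $\cR_1=\cR_1[T^{p^m}]$ is the subgroup of $H^1(K_S/K_m,E[p])$ cut out by local conditions $\cF$ pulled back from $\Kinf$.
These are stable under $\Gal(K_m/\Q)$.
Each contains a maximal isotropic subspace for the Tate pairing; above $p$, this is the kernel of the map to $H^1(K_{m,w},E[p]^-)$.
Hence $\cF^\perp\subset\cF$.

Let $F$ be a finite Galois extension of $\Q$, unramified outside $S$, such that
\begin{enumerate}
\item $F$ contains $K_m(E[p])$, and all classes in $\cR_1$ vanish over $F$,
\item $F$ contains the $p$-th roots of every $a\in K^\times$ that generates the $p$-th power of an ideal.
\end{enumerate}
Let $\cK$ be the set of primes $\fl$ of $F$, not above $S$, whose Frobenius over $\Q$ is $\tau$.
We measure densities in $\cK$ by viewing its elements as primes of $F^\tau$.

Let $\fl\in\cK$ lie above $\ell$.
Then $\ell$ is inert in $K$, splits completely in $F/K$, and $\ell\equiv-1\pmod p$.
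So $\ell$ is of type 2, and $\cR_1$ vanishes at all primes above $\ell$.
By (2), the group $(\cO_K/\ell)^\times\otimes\F_p$ injects into the ray class group modulo $\ell$ tensored with $\F_p$.
As $\tau$ acts on it by $-1$, there is a ring class character $\chi_\ell$ of order $p$ and conductor $\ell$.

The space $H^1(K_\ell,E[p])$ is the direct sum of the unramified subspace and the \emph{transverse} subspace $\Hom(\Gal(K_\ell(\ell^{1/p})/K_\ell),E[p])$.
Both are $\tau$-stable and maximal isotropic.
Fix non-zero linear forms $e^\pm$ on $E[p]$ with $e^\pm\tau=\pm e^\pm$.
Let $\Fr_\fl$ be the Frobenius of $\fl$ over $F$.
Let $t_\fl^\pm$ be the transverse class, at the prime of $K_m$ below $\fl$, such that
\[
\langle x,\tau t^\pm_\fl\rangle=e^\pm(x(\Fr_\fl))\quad\text{for all unramified }x .
\]
Then $\tau t_\fl^\pm=\pm t_\fl^\pm$, and these two classes form an $\Omega_m$-basis of the transverse classes above $\ell$.

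\begin{Lemma}\label{cl}
There are classes $c_\fl^\pm\in H^1(K_m,E[p])$ with $\tau c^\pm_\fl=\pm c^\pm_\fl$, unramified outside $S\cup\{\ell\}$ and satisfying $\cF^\perp$, such that $\loc_\ell c_\fl^\pm-t_\fl^\pm$ is unramified.
\end{Lemma}

\begin{proof}
By Poitou--Tate duality, the only obstruction to prescribing the ramified parts above $\ell$ is their pairing with $\loc_\ell\cR_1$, which is zero.
Now project to the $\tau$-eigenspaces.
\end{proof}

We fix such classes for each $\fl\in\cK$.
Let $\fl,\fl'\in\cK$ lie above $\ell\neq\ell'$.
Write $\langle\ ,\ \rangle$ for the sum of the Tate pairings at the primes of $K_m$ above $\ell\ell'$.
It is symmetric and $\Gal(K_m/\Q)$-invariant.
Put
\[
[x,y]=\sum_{\sigma\in\Gal(K_m/K)}\langle\sigma^{-1}x,\tau y\rangle\,\sigma\in\Omega_m .
\]
Since $\tau\sigma=\sigma^{-1}\tau$, this form is $\Omega_m$-bilinear and symmetric, and $[x,y]^\iota=[\tau x,\tau y]$.
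Write $c_1,\dots,c_4$ for $c^+_\fl,c^-_\fl,c^+_{\fl'},c^-_{\fl'}$, and likewise $t_1,\dots,t_4$.
Let $\mathbf D$ be the matrix with entries $d_{ii'}=[c_i,t_{i'}]$.

\begin{Lemma}\label{matrix}
The matrix $\mathbf D$ is alternating.
If $\chi$ is a non-trivial power of $\chi_\ell\chi_{\ell'}$, then
\[
\cR_\chi[T^{p^m}]\simeq\cR_1\oplus\ker(\mathbf D:\Omega_m^4\to\Omega_m^4).
\]
\end{Lemma}

\begin{proof}
Since $\cF^\perp$ is isotropic, global reciprocity gives $[c_i,c_{i'}]=0$.
Decomposing $c_i$ and $c_{i'}$ into unramified and transverse parts gives $d_{ii'}+d_{i'i}=0$.

The character $\chi$ is locally trivial at the primes of $S_c$, so $\cL_\chi=\cL_1$ there.
At $\ell$, the space $\cL_\chi$ is the image of $H^0(K_\ell,A_\chi)=A_\chi[\pi]$ under the connecting map.
The Galois group of $K_\ell(\ell^{1/p})$ acts trivially on $A_\chi[\pi^2]$, so this image is transverse.
By dimension it is the whole transverse subspace.
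The same holds at $\ell'$.

The classes which are unramified outside $S\cup\{\ell,\ell'\}$ and satisfy $\cF$ form the group $\cR_1\oplus\bigoplus_i\Omega_mc_i$.
Such a class $x$ is transverse above $\ell\ell'$ if and only if $[x,t_i]=0$ for all $i$.
As $\cR_1$ vanishes above $\ell\ell'$, the lemma follows.
\end{proof}

The entries $d_{12}$ and $d_{34}$ each involve a single prime, and we do not try to prescribe them.
We make them equal by a pigeonhole argument of C.~Khare, M.~Larsen and R.~Ramakrishna \cite{KLR05}.

\begin{proof}[Proof of Theorem~\ref{values}]
The element $[c_\fl^+,t_\fl^-]$ of the finite ring $\Omega_m$ depends only on $\fl$.
It therefore takes a constant value $a$ on a subset $\cK_a\subset\cK$ of positive upper density.
Note that $a^\iota=-a$.

Choose $\fl_1,\dots,\fl_r\in\cK_a$ above distinct rational primes.
Let $C$ be the free $\Omega_m$-module spanned by the classes $c^\pm_{\fl_i}$.
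Its non-zero elements are ramified at primes where $F$ is unramified, so they remain non-zero over $F$.
Since $E[p]$ is absolutely irreducible over $K_m$, the classes in $C$ cut out an extension $F_C/F$ with group $\Hom(C,E[p])$.
The field $F_C$ is Galois over $\Q$.

By the Chebotarev density theorem, the Frobenius of $\fl'\in\cK$ in $F_C/F^\tau$ is equidistributed among the elements $\tau g$ with $g\in\Hom(C,E[p])$.
So $\Fr_{\fl'}=(\tau g)^2$ is equidistributed among the $\tau$-equivariant homomorphisms.
Now
\[
[c^\epsilon_{\fl_i},t^{\epsilon'}_{\fl'}]=\sum_\sigma e^{\epsilon'}\big((\sigma^{-1}c^\epsilon_{\fl_i})(\Fr_{\fl'})\big)\,\sigma .
\]
Hence these $4r$ elements are jointly equidistributed, subject only to the relations $x^\iota=\epsilon\epsilon'x$.
In particular, consider the event that the pair $(\fl_i,\fl')$ has
\begin{equation}\label{eq:target}
d_{13}=1,\qquad d_{14}=d_{23}=0,\qquad d_{24}=a^2-(\gamma+\gamma^{-1}-2)^j .
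\end{equation}
These $r$ events are independent, and each has relative density at least $(\#\Omega_m)^{-4}$.
For large $r$, the density of the $\fl'$ for which none occurs is smaller than the upper density of $\cK_a$.
So there are infinitely many pairs $(\fl,\fl')$ in $\cK_a$ satisfying \eqref{eq:target}.

For such a pair, the Pfaffian of $\mathbf D$ is
\[
d_{12}d_{34}-d_{13}d_{24}+d_{14}d_{23}=(\gamma+\gamma^{-1}-2)^j=\gamma^{-j}T^{2j}.
\]
As $\mathbf D$ is alternating with a unit entry, its kernel is isomorphic to $(\Omega/T^{2j})^2$.
Let $L$ be the field cut out by $\chi_\ell\chi_{\ell'}$, and let $\chi\neq1$ be a character of $\Gal(L/K)$.
By Lemma~\ref{matrix} and the choice of $m$, the group $\cR_\chi[T^{p^m}]$ is killed by $T^{p^m-1}$.
It is therefore all of $\cR_\chi$, and $\dim\cR_\chi=\dim\cR_1+4j$.
Thus $\Delta_M\neq0$, and $\ord_T\Delta_M=4(p-1)j$ by \eqref{eq:ord}.
The sets $\cP_1$, $\cP_2$ and $\cQ_1$ are empty, and $\#\cQ_2=2$.
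The result follows from Theorems~\ref{main} and \ref{ringclass} and Remark~\ref{signs}.
\end{proof}

\subsection*{Example}
We close with an instance of Theorem~\ref{ringclass}.
Let $E=X_0(11)$, $p=7$ and $K=\Q(\sqrt{-5})$.
The mod $7$ representation is surjective, $a_7=-2$ and $a_{97}=-7$.
Both $11$ and $97$ are inert in $K$, and in particular $w(1)=1$.
Since $97+1=2\cdot7^2$ and $K$ has class number $2$, the ring class field of conductor $97$ contains extensions $L/K$ of degrees $7$ and $49$.
They are totally ramified at $97$ and unramified elsewhere, and $97$ is of type 2 because $7\mid a_{97}$.
Hence $\Sel(E/\Kinf)$ is cotorsion with $\mu=0$, while $\Sel(E/\Linf)$ is cotorsion with $\mu=2$ in degree $7$ and $\mu=4$ in degree $49$.

\end{document}
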